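# Global identifiability of point clouds from Čech persistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beers, Harrington, Leygonie, Lim and Theran proved a local identifiability criterion for Čech barcodes and asked for a global one. We prove that a generic planar point cloud is determined up to isometry by its Čech barcode whenever its critical hypergraph is globally rigid. We show that this statement is false in every dimension $d\ge3$, and that it becomes true there under two combinatorial conditions. We also find the exact dimension of generic fibers of the Čech and Vietoris–Rips persistence maps.

## 1. Introduction

Throughout, $P$ consists of $n\ge d+2$ distinct points in $\mathbb R^d$, with $d\ge2$, and $N=dn-\binom{d+1}2$. Barcodes are taken in all degrees over a fixed field. The *fiber* of $P$ is the set of ordered clouds in $\mathbb R^d$, generic or not, with the same barcode. These all have $n$ points. The cloud $P$ is *identifiable* if every member of its fiber is congruent to $P$ after relabelling. It is *generic* if it is congruent to a cloud whose coordinates are algebraically independent over $\mathbb Q$.

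For $2\le|\sigma|\le d+1$, let $R_\sigma$ be the squared radius of the smallest sphere through the points indexed by $\sigma$. For generic $P$, call $\sigma$ *critical* if this sphere has no point of $P$ inside and its centre lies in the convex hull of $\sigma$. The critical sets form the *critical hypergraph* $H_P$. Its two-element members form the *Gabriel graph*, which contains the minimum spanning tree and so is connected.

We call $(H_P,P)$ *globally rigid* if every configuration in general position with the same values $R_\sigma$, $\sigma\in H_P$, is congruent to $P$. It is *rigid* if this holds for configurations near $P$. For Vietoris–Rips persistence, the role of $H_P$ is played by the *critical graph*, formed by the pairs whose half-length is a barcode endpoint.

### Previous results

The best results I know are those of Beers, Harrington, Leygonie, Lim and Theran [1, Theorems 1–4]. For generic $P$ they prove the following.

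* If the Vietoris–Rips critical graph is globally rigid, then $P$ is identifiable from its Vietoris–Rips barcode.
* $P$ is *locally* identifiable from its Čech barcode if and only if $(H_P,P)$ is rigid.
* For both filtrations, the fiber has dimension between $dn-k+1$ and $dn-n+1$, where $k$ is the number of distinct finite endpoints.

Their Open Question 5 asks for a Čech analogue of the first statement. The difficulty is that the barcode does not say which simplex produced which radius. For graphs this is overcome by the unlabelled rigidity theorem of Gortler, Theran and Thurston [7], strengthened by Garamvölgyi, Gortler and Jordán [4]. Those theorems concern edge lengths and do not apply to circumradii.

### New results

**Theorem A.** Let $P$ be a generic cloud in $\mathbb R^2$. If $(H_P,P)$ is globally rigid, then $P$ is identifiable from its Čech barcode.

**Theorem B.** For every $d\ge3$ there is a nonempty open set of clouds $P$ in $\mathbb R^d$ for which $(H_P,P)$ is globally rigid but $P$ is not identifiable from its Čech barcode.

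So, among dimensions $d\ge2$, the direct Čech analogue holds exactly when $d=2$. The next theorem is a criterion for all dimensions. Let $G$ be the Gabriel graph, and let $G^+$ be $G$ together with the sides of all critical triangles.

**Theorem C.** Let $P$ be generic in $\mathbb R^d$, with $(H_P,P)$ globally rigid. Suppose that

* **(a)** $G$ is 2-connected and $G^+$ is 3-connected;
* **(b)** $G$ contains two distinct cycles if $d=2$, or two distinct copies of $K_{d+1}$ if $d\ge3$.

Then $P$ is identifiable from its Čech barcode.

The clouds in Theorem B satisfy (b), so (a) cannot be dropped. I do not know whether (b) can be dropped for $d\ge3$.

The last result is simpler. It replaces the generic dimension bounds by an equality, and part 3 extends the Vietoris–Rips theorem of [1].

**Theorem D.** For either filtration, let $P$ be generic, and let $\rho$ be the Jacobian rank of the functions $R_\sigma$ over the critical graph or hypergraph.

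1. The fiber of $P$ has dimension exactly $dn-\rho$.
2. If the critical framework is rigid, the fiber consists of finitely many congruence classes, all generic.
3. If the Vietoris–Rips critical graph is rigid, every cloud in the fiber contains a congruent copy of each of its globally rigid subframeworks on at least $d+2$ vertices.

## 2. Preliminaries and proof of Theorem D

We use three standard facts; see [3] for the real algebraic geometry.

* The squared distances of a cloud have transcendence degree at most $N$ over $\mathbb Q$, with equality exactly for generic clouds.
* The dimension of a semialgebraic set defined over a countable field $k\subset\mathbb R$ is the largest transcendence degree over $k$ of one of its points.
* Each $R_\sigma$ is a rational function over $\mathbb Q$ of the squared distances. At a generic cloud, the Jacobian rank of a family of these functions equals the transcendence degree of their values. Rigidity is equivalent to this rank being $N$.

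Equality of barcodes, identifiability and global rigidity are semialgebraic conditions over $\mathbb Q$. A congruence-invariant condition of this kind that holds at one generic cloud holds on a neighbourhood of it. If it holds at all generic clouds, it holds outside a proper algebraic set. Our theorems therefore also hold with "generic" in the sense of [1].

**Proof of Theorem D.** Let $k$ be the field generated by the squared finite endpoints. It has transcendence degree $\rho$, and the fiber is semialgebraic over $k$.

Let $Q$ be any cloud in the fiber. Each positive finite endpoint is the circumradius of an affinely independent subset of $Q$. Hence $k$ lies in the field generated by the squared distances of $Q$. The coordinates of $Q$ therefore have transcendence degree at most $dn-\rho$ over $k$. A copy of $P$ with algebraically independent coordinates attains this bound. This proves part 1.

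If $\rho=N$, the same inclusion shows that $Q$ is generic and that its distances are algebraic over $k$. The possible distance matrices form a countable semialgebraic set, which is finite. This proves part 2.

For part 3 we use the main theorem of [4]. It says that, for $d\ge2$, a length-preserving edge bijection from a generic globally rigid framework on at least $d+2$ vertices to a generic framework without isolated vertices is induced by a graph isomorphism. Each critical edge length of $P$ is a distance in the generic cloud $Q$, so part 3 follows. ∎

We also need the following description of the Čech filtration of a generic cloud, due to Bauer and Edelsbrunner [2]. Let $B$ be the minimal enclosing ball of some subset. Let $\tau$ be the set of points on $\partial B$, and $I$ the set of points inside. By genericity, $\tau$ is affinely independent, the centre of $B$ is in its relative interior, and different balls of positive radius have different radii. The simplices that enter at the radius of $B$ are

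$$\tau\cup J,\qquad J\subseteq I.\tag{1}$$

If $I\neq\emptyset$, adding or deleting a fixed point of $I$ matches these simplices in pairs, and homology does not change. If $I=\emptyset$, the critical simplex $\tau$ starts a bar in degree $|\tau|-1$ or ends one in degree $|\tau|-2$.

Thus $H_P$ is the critical hypergraph of [1] without its singletons, and the barcode records the size and radius of each member. Together with Theorem D this gives:

**Lemma 1.** Let $P$ be generic with $(H_P,P)$ rigid, and let $Q$ be in its Čech fiber. Then $Q$ is generic, and there is a size-preserving bijection $\sigma\mapsto\sigma'$ from $H_P$ to $H_Q$ with $R_\sigma(P)=R_{\sigma'}(Q)$.

## 3. A parity argument

In this section and the next, $P$ satisfies the hypotheses of Theorem C and $Q$ is in its fiber. We may assume that $Q$ has algebraically independent coordinates. Write $H=H_P$, and use primes for images under the bijection of Lemma 1. In particular, $G'$ is the Gabriel graph of $Q$. Put

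$$f=(R_\sigma)_{\sigma\in H},\qquad f'=(R_{\sigma'})_{\sigma\in H}.$$

We will deform $Q$ and count realizations of $H$ modulo 2. Parity arguments in global rigidity go back to Hendrickson [8] and to Gortler, Healy and Thurston [6]. Here the parity could change when a realization flattens into a hyperplane. The first lemma lets us avoid this.

**Lemma 2.** There is an algebraic set $Z\subset\mathbb C^{dn}$, defined over $\mathbb Q$ and of codimension at least 2, with the following property. If the $G'$-edge lengths of a real configuration $X$ equal the corresponding $G$-edge lengths of a configuration in $\mathbb R^{d-1}$, then $X\in Z$.

*Proof.* If every subgraph of a graph has a vertex of degree at most $k$, then its generic edge lengths in dimension $k$ are algebraically independent. This follows by adding the vertices one at a time.

Let $C_1,C_2$ be the subgraphs in (b). For $d=2$, choose them to be fundamental cycles of one spanning tree. Every subgraph of $E=C_1\cup C_2$ has a vertex of degree at most $d$. Hence the lengths of $E$ in $P$, which are the lengths of $E'$ in $Q$, are algebraically independent. So the squared-length map $g:\mathbb C^{dn}\to\mathbb C^E$ of $E'$ is dominant.

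Define hypersurfaces $V_1,V_2\subset\mathbb C^E$ as follows.

* For $d\ge3$, $V_i$ is the zero set of the Cayley–Menger determinant of $C_i$. It is irreducible, being a generic symmetric determinant after a linear change of variables.
* For $d=2$, $V_i$ is the set where $\sum_{e\in C_i}\pm\sqrt{x_e}=0$ for some choice of signs. It is irreducible, being the image of a hyperplane under coordinatewise squaring.

These hypersurfaces are distinct and defined over $\mathbb Q$. Both contain the squared $E$-lengths of every configuration in $\mathbb R^{d-1}$. Put $Z=g^{-1}(V_1\cap V_2)$.

Suppose that $Z$ contains an irreducible hypersurface $D$, with irreducible equation $h$. Since $\dim(V_1\cap V_2)\le|E|-2$, the rank of $dg$ is at most $|E|-1$ along $D$. So $D$ is a component of the proper subvariety on which $dg$ is not surjective. That subvariety is invariant under the connected group $GL_d(\mathbb C)$, and hence so is $D$. It follows that

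$$h(Aq)=(\det A)^m\,h(q)$$

for some $m\ge1$ and all $d\times d$ matrices $A$.

*Case $d\ge3$.* The last identity shows that $D$ contains all configurations in $\mathbb C^{d-1}$. So the lengths of $C_i'$ are dependent in dimension $d-1$, and $C_i'$ has a subgraph of minimum degree at least $d$. It has only $\binom{d+1}2$ edges, so it is a copy of $K_{d+1}$.

The Cayley–Menger hypersurface of $C_i'$ is then contained in $V_i$, and so equals $V_i$. Consequently $D$ is the hypersurface on which the vertices of $C_i'$ are affinely dependent. These hypersurfaces differ for $i=1,2$, a contradiction.

*Case $d=2$.* Take $q\in D$ with all edge vectors $q_e$ nonzero; such points are dense in $D$. Consider the linear forms $\ell_e(S)=q_e^{T}Sq_e$ on symmetric $2\times2$ matrices. Since $Aq\in D$ for all $A$, there is an identity

$$\sum_{e\in C_i'}\pm\sqrt{\ell_e}=0.$$

If $\ell_e$ were proportional to none of the other forms, its square root would not lie in the field generated over $\mathbb C(S)$ by the other square roots. So each $q_e$, for $e\in E'$, is parallel to another edge vector.

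By irreducibility of $D$, for each $e\in E'$ there is an edge $e^*\ne e$ such that $h$ is proportional to the irreducible quadratic $\det(q_e,q_{e^*})$. This quadratic determines the plane spanned by the signed incidence vectors of $e$ and $e^*$. Hence all edges of $E'$ lie in one such plane. A plane contains at most three edges of a simple graph, whereas $|E|>3$. This is a contradiction. ∎

**Lemma 3.** For every configuration $X$ with algebraically independent coordinates, there is a real configuration $Y$ in general position with $f(Y)=f'(X)$.

*Proof.* For $X$ in general position, let $\nu(X)$ be the number of congruence classes of such $Y$. Global rigidity gives $\nu(Q)=1$.

If $X$ has algebraically independent coordinates, then $f'(X)$ has transcendence degree $N$, just as $f'(Q)$ does. As in Theorem D, $\nu(X)$ is then finite. The function $\nu$ is semialgebraic over $\mathbb Q$, so it is defined, finite and locally constant outside some hypersurface $\Sigma$ defined over $\mathbb Q$.

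It suffices to prove $\nu(X_0)\equiv\nu(X_1)\pmod2$ when the $2dn$ coordinates of $X_0,X_1$ are algebraically independent. Indeed, both $Q$ and $X$ can then be compared with a third configuration.

Put $X_t=(1-t)X_0+tX_1$. This line meets $\Sigma$ at finitely many values of $t$, none equal to $0$ or $1$. It misses $Z$. To see this, note that for $t\ne0$ the field $\mathbb Q(X_0,X_t,t)$ contains the coordinates of $X_1$, so $X_t$ has transcendence degree at least $dn-1$.

Represent the congruence class of $Y$ by the Gram matrix $M$ of the vectors $y_i-y_1$. Let $C$ be the set of pairs $(t,M)$ such that $X_t\notin\Sigma$ and $M$ is counted by $\nu(X_t)$. This is a semialgebraic set with finite fibers over $t$. Let $\widehat C$ be the union of the one-dimensional components of its real Zariski closure.

On $\widehat C$ we have $\operatorname{rank}M\le d$, and the equations $f(M)=f'(X_t)$ hold with denominators cleared. Each component contains infinitely many points of $C$. So $t$ is nonconstant on it, and the determinants expressing general position vanish at only finitely many of its points. Thus, up to finitely many points, $C$ is exactly the positive semidefinite part of $\widehat C$.

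Fix $t_0\in(0,1)$. For $t$ near $t_0$, the matrices $M$ occurring in $C$ are bounded, because $G$ is connected and its edge lengths are bounded. For $t\ne t_0$ they therefore lie on half-branches of $\widehat C$ at points $(t_0,M_0)$ with $M_0$ positive semidefinite.

By Lemma 2, each such $M_0$ has rank exactly $d$. Every nearby symmetric matrix of rank at most $d$ is then positive semidefinite. So *all* half-branches of $\widehat C$ at $(t_0,M_0)$ lie in $C$. Each is a graph over an interval to the left or to the right of $t_0$.

A real algebraic curve has an even number of half-branches at every point [3, §9.5]. Hence $\nu(X_t)$ has the same parity on both sides of $t_0$, as required. ∎

## 4. Proof of Theorem C

We first show:

> **(∗)** If the ends of an edge $e\in G$ lie in one component of a subhypergraph $F\subseteq H$, then the ends of $e'$ lie in one component of $F'$.

Suppose not. Choose rational points $b_i$ that are equal exactly when their indices lie in the same component of $F'$. Put $x_i=b_i+\varepsilon q_i$, with $\varepsilon>0$ rational. These coordinates are algebraically independent, so Lemma 3 gives $Y$ with $f(Y)=f'(X)$.

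Every member of $F'$ has circumradius $O(\varepsilon)$ in $X$. So every member of $F$ has diameter $O(\varepsilon)$ in $Y$, and $e$ has length $O(\varepsilon)$. But $e'$ has the same length in $X$, and that length is bounded away from zero. This proves (∗).

By (∗) and the connectedness of $G'$, a spanning tree of $G$ maps to a connected spanning graph with $n-1$ edges, that is, to a spanning tree. Also by (∗), the image of a cycle contains a cycle. Hence $e\mapsto e'$ is an isomorphism of cycle matroids. In particular, $G'$ is 2-connected, and bonds (minimal edge cuts) of $G$ and $G'$ correspond.

For an edge set $F$, let $\partial F$ be its set of vertices of odd degree. Both graphs are connected and their cycle spaces correspond. So

$$\psi(\partial F)=\partial F'\qquad(F\subseteq G)$$

defines an automorphism of the $\mathbb F_2$-vector space of even subsets of $[n]$.

We claim that $\psi(\{a,b\})\subseteq\sigma'$ whenever $a,b$ are distinct elements of $\sigma\in H$. Suppose that $z\in\psi(\{a,b\})\setminus\sigma'$. The edges of $G'$ at $z$ form a bond $K'$, because $G'$ is 2-connected. Let $F$ be a path from $a$ to $b$ in $G$. Since $z\in\partial F'$, the number $|F\cap K|=|F'\cap K'|$ is odd. So $a$ and $b$ lie on opposite sides of the bond $K$, and $(G\setminus K)\cup\{\sigma\}$ is connected. Its image leaves $z$ isolated, contradicting (∗).

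Since $|\sigma|=|\sigma'|$, the claim shows that $\psi$ maps the even subsets of $\sigma$ onto those of $\sigma'$. When $|\sigma|\le3$, the nonempty even subsets are pairs. So $\psi$ restricts to an edge bijection from $G^+$ to the corresponding graph of $Q$. As $\psi$ is linear and injective, this bijection is an isomorphism of cycle matroids.

By Whitney's theorem [10], such an isomorphism from a 3-connected simple graph to a simple graph without isolated vertices is induced by a vertex bijection $\pi$. The edges of $G$ span the even subsets, so $\pi$ induces $\psi$. Therefore $\pi(\sigma)=\sigma'$ for every $\sigma\in H$.

The relabelled cloud $(q_{\pi(i)})_i$ thus has the same values $R_\sigma$, $\sigma\in H$, as $P$. By global rigidity it is congruent to $P$. ∎

## 5. Proof of Theorem A

We show that in the plane global rigidity implies (a) and (b). The reflections used below are rational involutions of configuration space, defined over $\mathbb Q$. They preserve genericity, and hence general position.

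**$G^+$ is 3-connected.** Otherwise some pair of vertices separates it. Reflect one component in the line through that pair. Every member of $H$ is a clique of $G^+$, so all the radii are preserved. The new cloud is not congruent to $P$, a contradiction.

**Each bounded face of $G$ contains at most one critical triangle, and the outer face contains none.** This is known from the planar flow complex [5]; here is a proof. The critical triangles are the acute Delaunay triangles. Form a graph whose nodes are the Delaunay triangles and the outer region, with an arc across each non-Gabriel Delaunay edge. Its components are the faces of $G$. Each non-Gabriel Delaunay edge is the longest side of an adjacent obtuse triangle. A component with $k$ nodes has at least $k-1$ arcs, and hence at least $k-1$ obtuse triangles. The assertion follows.

**$G$ is 2-connected.** Suppose that $c$ is a cut vertex. The components of $G-c$ induce a noncrossing partition of the cyclically ordered edges at $c$. So some component $A$ has consecutive edges at $c$. Let $B$ be the union of the other components.

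A face incident with both $A$ and $B$ must use both corners at $c$ between an $A$-edge and a $B$-edge. There is therefore only one such face, and at most one critical triangle meets both $A$ and $B$. Since $G^+$ is 3-connected, there is exactly one; call it $\sigma$.

After exchanging the names if necessary, $\sigma\cap A$ is a single vertex $z$. The pair $\{c,z\}$ separates $A\setminus\{z\}$ from $B$ in $G^+$, so $A=\{z\}$. The only members of $H$ containing $z$ are then $zc$ and $\sigma$. Moreover $c\notin\sigma$, since $z$ has degree at least 3 in $G^+$. Reflect $z$ in the line through $c$ and the circumcentre of $\sigma$. This moves $z$ and preserves all the radii, a contradiction.

**$G$ has two cycles.** Otherwise the 2-connected graph $G$ is a single cycle, and there is at most one critical triangle. Since $n\ge4$, the graph $G^+$ then has a vertex of degree 2, a contradiction.

Theorem C now applies. ∎

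**Example.** Theorem A does not reduce to applying [7] to the Gabriel graph. Take a small generic perturbation of

$$o=(0,0),\quad b=(9,0),\quad a=(4,4),\quad q=(-3,5),\quad p=(-6,-3),\quad c=(2,-6).$$

The Delaunay triangulation is the wheel with centre $o$. All its triangles are acute except $oab$, which is obtuse at $a$. So $G$ is the wheel minus $ob$, which is not globally rigid.

In any realization of $H$, the cosine of the angle $aoc$ is algebraic over the original coordinates of $o,a,b,c$. This angle is also a signed sum of the angles $aoq$, $qop$ and $poc$. Genericity forces the three signs to agree, which fixes every point but $b$. Reflecting $b$ in $ac$ changes $R_{obc}$. Hence $(H_P,P)$ is globally rigid.

## 6. Proof of Theorem B

Every sphere through two points $u,w$ is invariant under the reflection exchanging them. We build a cloud in which applying this reflection to just two other points preserves the barcode. Combinatorially, this is the hypergraph twist of Vertigan and Whittle [9].

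Write points of $\mathbb R^d$ as $z=(\bar z,h)$, with horizontal part $\bar z\in\mathbb R^{d-1}$ and height $h$. Put $u=e_d$, $w=-e_d$ and $v=e_1$. Let $s$ be the reflection $h\mapsto-h$.

Call a closed ball *critical* for a compact set if its interior misses the set and its centre lies in the convex hull of the contact points. For generic clouds, the critical balls of positive radius are those of the critical simplices. By Carathéodory's theorem, a limit of critical balls for Hausdorff-convergent sets is critical for the limit set.

### Step 1. A curve

In the plane spanned by $e_1,e_d$, let $\gamma$ be the polygonal path with successive vertices

$$u,\qquad u+(-\tfrac1{30},\tfrac1{15}),\qquad u+(\tfrac14,\tfrac14),\qquad u+(1,0),\qquad u+(1,-1)=v.$$

It has nonnegative height and meets the closed unit ball only at its ends. The distance from $u$ increases along it, with positive left derivative.

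**No critical ball of positive radius for $\gamma$ passes through $u$ and has centre $c$ with $c\cdot v\ge0$.**

Suppose there is one, of radius $r$. The antipode of $u$ is not on $\gamma$, since the points just before it would be inside the ball. So there are contact points strictly on both sides of the line $uc$. By continuity of the polar angle about $u$, the arc between them crosses the ray from $u$ through $c$. It does so at distance at least $2r$ from $u$. Both ends of the arc are at distance less than $2r$, contradicting monotonicity.

### Step 2. A rigid body along the curve

We choose small parameters $\theta,\eta,\delta,\varepsilon$ in this order, each sufficiently small given all earlier choices.

Since $d\ge3$, there are distinct horizontal unit vectors $v_1,v_2$ within $\theta$ of $v$. Let $\alpha>0$ be less than a third of the angle between them. Choose horizontal unit vectors $v_{j1},\dots,v_{j,d-1}$ forming a regular spherical simplex with centre $v_j$ and angular radius $\alpha$. They form a basis of $\mathbb R^{d-1}$, their mean is $v_j\cos\alpha$, and

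$$v_{ji}\cdot v_{jk}<\cos\alpha\qquad(i\ne k).\tag{2}$$

Place points $x_{ji}$ at the $v_{ji}$, and put $A=\{u,w\}\cup\{x_{ji}\}$.

Choose a compact, connected, $s$-invariant polygonal set $\Gamma$ with these properties:

* $\Gamma$ misses the closed unit ball and is within Hausdorff distance $O(\theta)$ of $\gamma\cup s\gamma$.
* Within distance $1/15$ of $u$, it lies in the open convex cone $\mathcal K=\{z:(z-u)\cdot v<-|z-u|/3\}$.
* Each $a\in A$ has finitely many, and at least $d+1$, nearest points on $\Gamma$. They are closer to $a$ than the other points of $A$ are.

To obtain $\Gamma$, trim $\gamma\cup s\gamma$ near $u$ and $w$, and bend it away from the ball near $v$. Then attach short branches ending at $d+1$ distinct points of a tiny sphere about each $a$, together with their mirror images. The branches stay outside the unit ball and the tiny open balls, and those near $u$ stay in $\mathcal K$.

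Take an $s$-invariant copy of the lattice $\eta A_d^*$, whose Delaunay subdivision is a triangulation. By Voronoi's criterion for the facet vectors of a lattice, each edge is *strictly Gabriel*: its closed diametral ball contains no other point. Let $U$ consist of the vertices of the closed stars of those lattice points whose Voronoi cells meet $\Gamma$.

The set $U$ is $s$-invariant and tends to $\Gamma$ as $\eta\to0$. In particular, it misses the closed unit ball, and its points within $1/20$ of $u$ lie in $\mathcal K$.

**After any sufficiently small generic perturbation, the Gabriel graph of $U\cup A$ is globally rigid.**

Consider one star. Another realization of its edge lengths is congruent to it on each $d$-simplex, with an orientation sign. Around a $(d-2)$-face containing the centre, the dihedral angles sum to $2\pi$, and their signed sum is $0$ modulo $2\pi$. Unequal signs would force a proper subfamily of the angles to sum to $\pi$, contrary to genericity. So all signs agree, and the star is globally rigid. The centres of our stars form a connected graph, and adjacent stars share a $d$-simplex. Hence the graph on $U$ is globally rigid.

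Now let $z$ be a nearest point of $\Gamma$ to $a\in A$. In a small fixed neighbourhood of $z$, take a point $z'\in U$ nearest to $a$. Then $z'\to z$ as $\eta\to0$. The ball with diameter $az$ meets $\Gamma\cup A$ only in $a$ and $z$. So any further point of $U\cup A$ in the ball with diameter $az'$ would lie in that neighbourhood and be closer to $a$, which is impossible. Thus each $a$ has at least $d+1$ strictly Gabriel neighbours in $U$. In general position, the distances to these determine $a$.

### Step 3. Two further points

Put

$$y_j=(v_j\sin\delta,\ \cos\delta),\qquad Y=\{y_1,y_2\},\qquad S=A\cup Y,\qquad P^0=U\cup S.$$

The set $S$ lies on the unit sphere. The small triangle $uy_1y_2$ is acute, and its three edges are strictly Gabriel. The edges found in Step 2 remain strictly Gabriel. For edges at $u$, this holds because vectors into $\mathcal K$ make obtuse angles with $y_j-u$. For the others it holds because $\delta$ is small.

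**Claim.** A critical ball for $P^0$ or $P^0\setminus Y$ that contains some $y_j$ either has radius less than $\delta$ or is the unit ball.

*Proof.* Let the ball have centre $c$ and radius $r$. Then $|c-y_j|\le r\le|c-a|$ for all $a\in A$. In particular,

$$(c-u)\cdot(y_j-u)>0.\tag{3}$$

Suppose first that $r\le1/50$. Express $c$ as a convex combination of contact points. This gives $c-u=c_U+c_Y$, where $c_U\cdot v\le-|c_U|/3$ and $|c_Y|\le\delta$. The unit vector along $y_j-u$ is within $1/12$ of $v$, so (3) gives $|c_U|\le4\delta$. Hence $r\le|c-u|\le5\delta$. All contact points then belong to $\{u,y_1,y_2\}$, and so $r<\delta$.

Now suppose that $r>1/50$. Let $h$ be the height of $c$, and put $\mu=c\cdot y_j$. Since $S$ lies on the unit sphere, $\mu\ge c\cdot a$ for all $a\in A$. Thus $\mu\ge|h|$ and $c\cdot v_j\le\mu/\cos\alpha\le2\mu$. This gives

$$\mu\le2\mu\sin\delta+h\cos\delta.$$

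If $h\le0$, it follows that $\mu=h=c\cdot v_j=0$. The numbers $c\cdot v_{ji}$ are then nonpositive with sum zero. So $c=0$, and the ball is the unit ball.

If $h>0$, the symmetry of $U\cup A$ shows that every contact point has nonnegative height. The part of the cloud with nonnegative height tends to $\gamma$ as the parameters tend to zero. If such balls existed for arbitrarily small parameters, a subsequence would converge to a critical ball for $\gamma$. This ball would pass through $u$, have radius at least $1/50$, and satisfy $c\cdot v\ge0$ by (3). Step 1 excludes this. ∎

### Step 4. Global rigidity

For $|z|\ne1$, put $\xi(z)=2\bar z/(|z|^2-1)$. A sphere through $u,w$ has a horizontal centre $c$, and

$$|z-c|^2-(1+|c|^2)=(|z|^2-1)\bigl(1-c\cdot\xi(z)\bigr).\tag{4}$$

Move the points of $S\setminus\{u,w\}$ radially outwards until $\xi(y_j)=v_j/\varepsilon$ and $\xi(x_{ji})=v_{ji}/\varepsilon$. The resulting cloud $P^\varepsilon$ tends to $P^0$ as $\varepsilon\to0$.

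The triangles $uwy_j$ and the tetrahedra $uwy_jx_{ji}$ have circumcentres

$$\varepsilon v_j\qquad\text{and}\qquad\varepsilon\,\frac{v_j+v_{ji}}{1+\cos\alpha},$$

respectively. For small $\varepsilon$ these lie in the relative interiors of the simplices. By (4), all other points of $S$ are strictly outside the corresponding spheres. So are the points of $U$, because the spheres are close to the unit sphere.

Let $P$ be a sufficiently small generic perturbation of $P^\varepsilon$. All these simplices, and all the edges found earlier, belong to $H_P$. We keep the names of the points. For the calculations, we normalize by a similarity so that $u,w=\pm e_d$.

Consider another realization of $H_P$. By Step 2, we may assume that it agrees with $P$ on $U\cup A$. Let $y$ be its position for $y_j$. Write $\xi=\xi(y)$ and $\xi_i=\xi(x_{ji})$. Minimizing $|c|$ over the spheres described by (4) gives

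$$R_{uwy}=1+\frac1{|\xi|^2},\qquad R_{uwyx_{ji}}=1+\frac{|\xi-\xi_i|^2}{|\xi|^2|\xi_i|^2-(\xi\cdot\xi_i)^2}.$$

The first equation fixes $|\xi|$. The second is then a quadratic equation for $\varepsilon^2\,\xi\cdot\xi_i$, whose roots at $P^\varepsilon$ are $\cos\alpha$ and $1$. The $\xi_i$ form a basis, so there are $2^{d-1}$ candidates for $\xi$, each depending continuously on $P$.

At $P^\varepsilon$, a candidate of the correct norm that uses the root $1$ must equal some $\xi_i$. By (2), that vector fails the other equations. So all candidates but the true one have the wrong norm at $P^\varepsilon$, and hence also at $P$. Thus $\xi=\xi(y_j)$, which determines the circle through $u,w,y$.

The length of $uy_j$ now leaves two positions: $y_j$, and its mirror image $y_j^\dagger$ in the diameter of that circle through $u$. We use the edge $y_1y_2$ to exclude the second.

Replacing exactly one $y_j$ by $y_j^\dagger$ changes $|y_1-y_2|$, by genericity. If replacing both preserved this length, genericity would make the rational map $z\mapsto z^\dagger$ an isometry. But this map agrees with the isometry $(\bar z,h)\mapsto(-\bar z,h)$ on the unit sphere and differs from it off the sphere. So it is not an isometry.

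Hence **$(H_P,P)$ is globally rigid**.

This remains true if degenerate realizations are allowed by clearing denominators, as in [1]. The only additional possibility is that $u,w,y,x_{ji}$ are concyclic. That would force $R_{uwy_j}(P)=R_{uwx_{ji}}(P)$, contrary to genericity.

### Step 5. A second cloud with the same barcode

Obtain $Q$ from $P$ by reflecting $Y$ in the perpendicular bisector of $uw$. Then $Q$ is generic and, as a set, close to $sP^0$.

The clouds are not isometric. All distances in $P$ are distinct, so an isometry $Q\to P$ would fix $U\cup A$ pointwise. It would then be the identity, although $Q\ne P$.

The subsets $S\setminus\{u\}$ and $S\setminus\{w\}$ of $P^0$ each lie in an open hemisphere. Fix $r_1\in(\delta,1)$ larger than both their enclosing radii. This choice does not depend on $\varepsilon$. By the Claim and compactness, we may assume the following for $P$, and likewise for $Q$.

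* **(i)** A critical ball for $P$ or $P\setminus Y$ that contains a point of $Y$ either has radius less than $\delta$, or has radius greater than $r_1$ and misses $U$.
* **(ii)** A subset of $S$ not containing both $u$ and $w$ has enclosing radius less than $r_1$. For a subset containing both, the minimal enclosing ball has radius greater than $r_1$ and misses $U$.

In the second case of (ii), both $u$ and $w$ must lie on the boundary of the ball. The ball is therefore invariant under the reflection, and such subsets have the same enclosing radius in $P$ and $Q$. Consequently the filtered abstract complex

$$K_r=\begin{cases}\check C_r(P\setminus Y),&r<r_1,\\ \check C_r(P\setminus Y)\cup\check C_r(S),&r\ge r_1\end{cases}$$

is the same for both clouds. We show that $K_r\hookrightarrow\check C_r(P)$ induces an isomorphism on homology for all $r\ge\delta$. The same argument applies to $Q$.

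Let $L_r$ be the relative chain complex of $(\check C_r(P),\check C_r(P\setminus Y))$. It is acyclic at $r=\delta$, where $\check C_r(P)$ consists of the full triangle $uy_1y_2$ and isolated points.

At each later step, $L_r$ gains those simplices in (1) that meet $Y$. Adding or deleting a point of $I$ matches them in pairs if that point can be chosen outside $Y$, or if $\tau$ meets $Y$ and $I\ne\emptyset$. So the graded piece is acyclic unless the ball contains a point of $Y$ and is critical for $P$ or $P\setminus Y$. By (i), $L_r$ is acyclic for $\delta\le r\le r_1$.

For $r\ge r_1$, let $L_r^S\subseteq L_r$ be the relative chain complex of $(\check C_r(S),\check C_r(A))$. The relative chain complex of $(\check C_r(P),K_r)$ is $L_r/L_r^S$. By (ii), both $\check C_{r_1}(S)$ and $\check C_{r_1}(A)$ are suspensions of simplices. So $L_{r_1}^S$ is acyclic, and hence so is $L_{r_1}/L_{r_1}^S$.

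At a later step there are two cases.

* If $\tau\subseteq S$, the ball misses $U$ by (ii). The graded pieces of $L$ and $L^S$ then coincide.
* If $\tau\not\subseteq S$, the graded piece of $L^S$ is zero, and that of $L$ is acyclic by (i).

Thus $L_r/L_r^S$ stays acyclic.

The persistence modules of $P$ and $Q$ are therefore isomorphic on $[\delta,\infty)$. On $[0,\delta]$ the filtrations are isomorphic, since each consists of isolated points and one small triangle, and the two triangles are congruent. All bars containing $\delta$ have degree zero and start at $0$. Hence the two barcodes are equal.

So $P$ is generic, globally rigid and not identifiable. By Section 2, the last two properties hold on a neighbourhood of $P$. The Gabriel graph on $U$ contains many copies of $K_{d+1}$, so these clouds also satisfy (b). ∎
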